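\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\title{Real analytic Nijenhuis operators and Poisson-Nijenhuis structures on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every closed stably parallelisable manifold carries a real analytic Nijenhuis operator with functionally independent eigenvalues and, in even dimension, a real analytic integrable Poisson-Nijenhuis structure. The same holds for a suitable blow-up of any closed manifold.
\end{abstract}

\section{Introduction}\label{sect:1}

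A field of endomorphisms $L$ of the tangent bundle is a \emph{Nijenhuis operator} if
$$
L^2[\xi,\eta]-L[L\xi,\eta]-L[\xi,L\eta]+[L\xi,L\eta]=0
$$
for all vector fields $\xi,\eta$. The programme of Bolsinov, Konyaev and Matveev \cite{Nij1} asks for a description of such operators at generic points, at singular points, and on closed manifolds. This paper is devoted to the last question.

In integrable systems, Nijenhuis operators appear in \emph{Poisson-Nijenhuis structures} $(P,L)$, see \cite{KSM}. Here $P$ is a Poisson tensor, the tensors $P, LP, L^2P,\dots$ are compatible Poisson structures, and the functions $\tr L^k$ Poisson commute. The basic example is
\begin{equation}\label{eq:DN}
P=\sum_{k=1}^m f(\lambda_k)\,\partial_{\lambda_k}\wedge\partial_{\mu_k},\qquad
L^*\ddd\lambda_k=\lambda_k\,\ddd\lambda_k,\qquad L^*\ddd\mu_k=\lambda_k\,\ddd\mu_k .
\end{equation}
The defining conditions are differential equations, so it is enough to check them on a dense set. We will use two natural genericity conditions.
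\begin{itemize}
\item[(I)] A Nijenhuis operator on $M^n$ has \emph{independent eigenvalues} if $\ddd\tr L,\dots,\ddd\tr L^n$ are linearly independent on an open dense set.
\item[(II)] A Poisson-Nijenhuis structure on $M^{2m}$ is \emph{integrable} if, on an open dense set, $P$ is non-degenerate and $\ddd\tr L,\dots,\ddd\tr L^m$ are linearly independent.
\end{itemize}

A real analytic normal form at the singular points where (II) still holds was found in \cite{BKM}. Near such a point $L$ has non-constant non-real eigenvalues. On a closed manifold, however, non-real eigenvalues are constant \cite[Section 6.1]{Nij1}, so these points cannot occur there. It is therefore natural to ask whether compactness leaves enough singularities to satisfy (I) or (II), or whether it produces topological obstructions, cf. \cite[Section 5.3]{BMMT} and \cite[Section 2]{problems}. Smooth examples can be made with cut-off functions, so the question concerns the real analytic category.

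The known results point towards rigidity. On a closed orientable surface of genus at least two, an analytic Nijenhuis operator which is $\mathrm{gl}$-regular at every point has constant eigenvalues \cite{Nij3}. Closed hyperbolic manifolds carry no non-proportional geodesically equivalent Riemannian metrics \cite{Matveev}, which are a standard source of Nijenhuis operators. Analytic integrability of a geodesic flow forces the fundamental group to be virtually abelian \cite{Taimanov}. The known closed analytic examples of (II) are rather special, the main ones being products of surfaces and Hermitian symmetric spaces with the Bruhat-Poisson pencil \cite{KRR,BQT}.

The goal of this paper is to show that, when all singular points are allowed, the situation is the opposite one. In particular, neither (I) nor (II) imposes any restriction on the fundamental group.

\section{Statement of the main result}\label{sect:2}

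All manifolds are connected unless stated otherwise. Recall that $M$ is \emph{stably parallelisable} if $TM\oplus\R$ is trivial. A smooth manifold has a real analytic structure which is unique up to analytic diffeomorphism \cite{Grauert}, so we are free to choose it.

\begin{Theorem}\label{thm:main}
Let $M^n$ be a closed stably parallelisable manifold. Then $M$ carries a real analytic Nijenhuis operator with real independent eigenvalues. If $n$ is even, then $M$ also carries a real analytic integrable Poisson-Nijenhuis structure.
\end{Theorem}

\begin{Remark}{\rm
Theorem \ref{thm:main} applies to all closed orientable manifolds of dimension 2 and 3, compact Lie groups, homotopy spheres \cite{KM}, and a finite cover of every closed hyperbolic manifold \cite{Sullivan}. It also applies to every closed hypersurface in $\R^{n+1}$. Taking the boundary of a regular neighbourhood of a 2-complex, we see that for each $n\ge4$ every finitely presented group occurs as $\pi_1(M^n)$.

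If $L$ is the operator from the first part of the theorem, then its Turiel extension (see \cite[Appendix B]{BKM}) is an analytic integrable structure on $T^*M$ compatible with the canonical symplectic form.
}\end{Remark}

Up to blow-ups, no assumption on the manifold is needed.

\begin{Theorem}\label{thm:blow}
For every closed manifold $M$, the conclusions of Theorem \ref{thm:main} hold for a manifold obtained from $M$ by finitely many real blow-ups with smooth centres.
\end{Theorem}

In these theorems $P$ degenerates on a nowhere dense set. This cannot be avoided, since $M$ need not be symplectic. The next result shows that the symplectic case is also richer than the known examples suggest.

\begin{Theorem}\label{thm:K3}
The K3 surface and infinitely many simply connected complex surfaces of general type, viewed as real 4-manifolds, carry real analytic integrable Poisson-Nijenhuis structures with $P$ non-degenerate everywhere.
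\end{Theorem}

Theorems \ref{thm:main} and \ref{thm:blow} follow from a statement about analytic maps. Write $S^n=\R^n\cup\{\infty\}$. Let $x$ be the coordinate on $\R^n$ and $z=x/|x|^2$ the coordinate near $\infty$. The function
$$
h=\frac1{1+|x|^2}=\frac{|z|^2}{1+|z|^2}
$$
is analytic on $S^n$ and vanishes only at $\infty$. We call a non-constant analytic map $\varphi:M^n\to S^n$ a \emph{Belyi map} if, near each point, its Jacobian divides a power of $h\circ\varphi$ in the ring of analytic germs. Such a map is a covering over $\R^n$. The condition is much stronger than that, because it also controls the complex zeros of the Jacobian. The name refers to Belyi's theorem, and the closest analogue we know is Kedlaya's theorem on \'etale covers of affine spaces in positive characteristic \cite{Kedlaya}.

\begin{Theorem}\label{thm:belyi}
Every closed stably parallelisable manifold admits a Belyi map.
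\end{Theorem}

\begin{Remark}{\rm
Stable parallelisability is not necessary. For example, the map $\C P^m\to S^{2m}$, $[w_0:w]\mapsto w/w_0$, is Belyi, since its Jacobian is $|w_0|^{2m-2}$ up to a unit. We do not know whether the blow-ups in Theorem \ref{thm:blow} can always be avoided. Nor do we determine which closed symplectic manifolds have the property stated in Theorem \ref{thm:K3}.
}\end{Remark}

In Section \ref{sect:3} we show that a Belyi map produces the required tensors, and give a criterion for its existence. Section \ref{sect:4} contains the key step, the construction of a flow on a torus whose first integrals satisfy this criterion. The proof of Theorems \ref{thm:belyi} and \ref{thm:main} is completed in Section \ref{sect:5}. Theorems \ref{thm:blow} and \ref{thm:K3} are proved in Appendices A and B.

\section{Belyi maps and Nijenhuis operators}\label{sect:3}

\begin{Proposition}\label{prop:pull}
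If a closed manifold $M^n$ admits a Belyi map, then the conclusions of Theorem \ref{thm:main} hold for $M$.
\end{Proposition}

To prove this, we construct the tensors on $S^n$ and pull them back. Consider the analytic map $\beta_N:S^n\to S^n$, $\beta_N(x)=x/h^N$. It is a diffeomorphism of $\R^n$.

\begin{Lemma}\label{lem:pull}
Let $\varphi:M\to S^n$ be a Belyi map. Let $A$ be an analytic tensor field on $S^n$ with $r$ upper indices which vanishes at $\infty$ to order at least $r+1$. Then for large $N$ the pull-back $(\beta_N\circ\varphi)^*A$ extends analytically to $M$.
\end{Lemma}

\begin{proof}
Near $\infty$ we have $\beta_N(z)=h^Nz$. Hence the components of $A$ at $\beta_N(z)$ are divisible by $h^{N(r+1)}$. Next, $\ddd\beta_N=h^N(\Id+N\,z\otimes\ddd\log h)$. Since $1+N\,\ddd\log h(z)=1+2N/(1+|z|^2)$ is a unit, the matrix $h^{N+1}(\ddd\beta_N)^{-1}$ is analytic. Thus $\beta_N^*A$ is divisible by $h^{N-r}$.

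By compactness, there is $k$ such that $(h\circ\varphi)^k(\ddd\varphi)^{-1}$ is analytic on $M$. It remains to take $N\ge r+kr$.
\end{proof}

\begin{Lemma}\label{lem:model}
The sphere $S^n$ carries an analytic Nijenhuis operator with real independent eigenvalues which vanishes at $\infty$ to order 2. For even $n$, it carries an analytic integrable Poisson-Nijenhuis structure $(P,L)$ such that $P$ and $L$ vanish at $\infty$ to orders 4 and 2.
\end{Lemma}

\begin{proof}
For $w\in\R^n$ put $\lambda_k=w_1^2+\dots+w_k^2$, $\lambda_0=0$, and define
$$
L^*\ddd w_k=\lambda_k\,\ddd w_k+\tfrac12w_k\,\ddd\lambda_{k-1}.
$$
By induction, $L^*\ddd\lambda_k=\lambda_k\,\ddd\lambda_k$. So $L=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ in the coordinates $\lambda_k$ on a dense set, and $L$ is Nijenhuis.

For $n=2m$ and $w\in\C^m$ put $\lambda_k=|w_1|^2+\dots+|w_k|^2$, and define
$$
L^*\ddd w_k=\lambda_k\,\ddd w_k+w_k\Bigl(\tfrac12\ddd\lambda_{k-1}+\mathrm i\sum_{j>k}\operatorname{Im}(\bar w_j\,\ddd w_j)\Bigr).
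$$
This is the recursion operator of the Bruhat-Poisson pencil on $\C P^m$ in a Darboux chart, cf. \cite{KRR,BQT}. Let $\theta_k=\arg w_k$, $\theta_{m+1}=0$ and $\mu_k=\theta_k-\theta_{k+1}$. Then $L$ takes the form \eqref{eq:DN}, and $\sum\ddd\lambda_k\wedge\ddd\mu_k=\sum\ddd|w_k|^2\wedge\ddd\theta_k$ is a constant symplectic form. Let $P_0$ be the corresponding Poisson tensor and $P=L^2(\Id-L)P_0$. The pair $(P,L)$ is polynomial in $w,\bar w$ and has the form \eqref{eq:DN} with $f(\lambda)=\lambda^2(1-\lambda)$.

We pull these tensors back by the map $w=2x/(1+|x|^2)$. It sends $\infty$ to $0$ and is a local diffeomorphism except along the sphere $|x|=1$. There it has a fold, $|w|^2=1-\tau^2$ with $\tau=(1-|x|^2)/(1+|x|^2)$. Since $|w|^2$ is the largest of the $\lambda_k$, we get $L^*\ddd\tau=(1-\tau^2)\,\ddd\tau$. Also $P(\ddd|w|^2,\cdot)$ is divisible by $1-|w|^2$, so $P(\ddd\tau,\cdot)$ is divisible by $\tau$. Hence the pull-backs are analytic on $S^n$. The orders at $\infty$ are as stated because $L$ is quadratic in $w$.
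\end{proof}

Proposition \ref{prop:pull} follows from these two lemmas, since $\beta_N\circ\varphi$ is a local diffeomorphism on an open dense set.

Now we give a criterion for the existence of a Belyi map. Let $\mathcal O$ be the ring of real analytic germs at a point. Consider meromorphic germs $s_1,\dots,s_l$ and $J$, and put
\begin{equation}\label{eq:H}
H=\prod_{j=1}^l\frac{2s_j}{1+s_j^2}.
\end{equation}
We say that $(s_1,\dots,s_l;J)$ is \emph{admissible} if $H$ is a non-zero element of $\mathcal O$, and the germs $s_j$, $1+s_j^2$ and $J$ are invertible elements of $\mathcal O[1/H]$.

\begin{Lemma}\label{lem:crit}
Let $X^n$ be a closed smooth manifold and $s_1,\dots,s_n$ functions on an open dense subset of $X$. Suppose that each point has a smooth chart in which the $s_j$ are meromorphic and, together with their Jacobian $J$, admissible. Then $X$ admits a Belyi map.
\end{Lemma}

\begin{proof}
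Consider the spherical coordinates
$$
\nu_0=H,\qquad \nu_j=\frac{1-s_j^2}{1+s_j^2}\prod_{i>j}\frac{2s_i}{1+s_i^2},\quad j=1,\dots,n .
$$
Then $\nu_0^2+\dots+\nu_n^2=1$. The Jacobian of the map $s\mapsto\nu$ into the unit sphere is a constant times a product of powers of the $s_j$ and $1+s_j^2$. Put $\varphi=(\nu_1,\dots,\nu_n)/H^K$.

Where $H\ne0$, this is an analytic local diffeomorphism into $\R^n$. Near a zero of $H$ we have
$$
z\circ\varphi=\frac{H^K(\nu_1,\dots,\nu_n)}{1-H^2},\qquad h\circ\varphi=\frac{H^{2K}}{1-H^2+H^{2K}} .
$$
As $\nu_j\in\mathcal O[1/H]$, the map $\varphi$ is analytic in finitely many charts covering $X$ if $K$ is large. By rotational symmetry, the Jacobian of $\nu\mapsto z$ is $\nu_0^{Kn-1}$ times an analytic function of $\nu_0$ which is non-zero at $0$. So the Jacobian of $\varphi$ is invertible in $\mathcal O[1/H]$, and therefore divides a power of $h\circ\varphi$.

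It remains to check that our charts form an analytic atlas. A transition map $\kappa$ is smooth and satisfies $\varphi_1=\varphi_2\circ\kappa$, where the $\varphi_i$ are analytic with generically non-zero Jacobians. Consider the analytic set $\{\varphi_1(u)=\varphi_2(u')\}$. Its components on which the Jacobian of $\varphi_2$ is not identically zero have dimension $n$, and their union contains the graph of $\kappa$. By a theorem of Malgrange \cite[Chapter VI, Proposition 3.11]{Malgrange}, a germ of a smooth $n$-manifold contained in an $n$-dimensional analytic germ is analytic. Thus $\kappa$ is analytic.
\end{proof}

The point of Lemma \ref{lem:crit} is that it allows us to use cut-off functions, provided that they can be absorbed locally by smooth changes of coordinates.

\section{A flow on the torus with admissible first integrals}\label{sect:4}

Consider the torus $\mathbb T^{l+1}=(\R P^1)^{l+1}$ with coordinates $y_0,\dots,y_l$, its points $O=(0,\dots,0)$ and $O'=(\infty,\dots,\infty)$, and the hypersurface $Y=\{y_l=0\}\cup\{y_l=\infty\}$.

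\begin{Proposition}\label{prop:flow}
For each $l\ge1$ there is a vector field
$$
V=\sum_{j=0}^l v_j\,y_j\partial_{y_j}
$$
on $\mathbb T^{l+1}$, with smooth positive functions $v_j$, and there are first integrals $s_1,\dots,s_l$ of $V$, defined on an open dense set, with the following properties.
\begin{itemize}
\item[{\sf (i)}] Near $O$ and $O'$, the $v_j$ are positive integers and the $s_j$ are rational functions of $y_0,\dots,y_l$.
\item[{\sf (ii)}] Every other point has a smooth chart in which $Y$ is analytic, $V$ is a positive smooth multiple of an analytic vector field $V_a$, and the $s_j$ are meromorphic. In this chart $(s_1,\dots,s_l;J)$ is admissible, where
$$
\ddd s_1\wedge\dots\wedge\ddd s_l=J\cdot i_{V_a}\mathrm{vol},
$$
and the function \eqref{eq:H} vanishes on $Y$.
\end{itemize}
\end{Proposition}

The rest of this section is the proof, by induction on $l$. For $l=1$ we take $V=y_0\partial_{y_0}+y_1\partial_{y_1}$ and $s_1=y_1/y_0$. Then $H=2y_0y_1/(y_0^2+y_1^2)$, and {\sf (i)} and {\sf (ii)} are immediate.

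Let $l\ge2$, and suppose that $V$, $s_1,\dots,s_{l-1}$ and $H$ have been constructed on $\mathbb T^l$. We write points of $\mathbb T^{l+1}$ as $(p,t)$ with $p\in\mathbb T^l$ and $t=y_l$, and abbreviate $y=y_{l-1}$. The substitution $y_j\mapsto1/y_j$, $V\mapsto-V$ exchanges the roles of $0$ and $\infty$, so each construction at $0$ has a mirror version at $\infty$.

\medskip\noindent{\it Step 1. A new first integral.}
Near $O\in\mathbb T^l$, give $y_j$ the weight $v_j$ and compute $J$ in the coordinates $y_j$. The functions
$$
H,\qquad H^ks_j^{\pm1},\qquad H^k(1+s_j^2)^{\pm1},\qquad H^kJ^{\pm1}
$$
are rational and weighted homogeneous. By {\sf (ii)}, they are smooth away from $O$ if $k$ is large. A rational function which is smooth near a real point is regular there. Hence their denominators have no real zeros except $O$. Let $q$ be a weighted homogeneous polynomial of positive degree, positive away from $O$ and divisible by all these denominators.

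Applying a non-decreasing cut-off to $q^2$, we get a smooth function $\varrho$ on $\mathbb T^l$ with the following properties. It equals $q^2$ near $O$, is positive away from $O$, equals 1 outside a small neighbourhood of $O$, and satisfies $V\varrho\ge0$. Let $\varrho'$ be its mirror version at $O'$. Put
$$
T=y\,\varrho/\varrho',\qquad s=t/T,\qquad \widetilde V=V+(V\log|T|)\,t\partial_t .
$$
The function $V\log|T|$ is smooth and positive, and $s$ is a first integral of $\widetilde V$. Let
$$
S=\{y=t=0\},\qquad S'=\{y=t=\infty\}.
$$

\begin{Lemma}\label{lem:pre}
The field $\widetilde V$ and the functions $s_1,\dots,s_{l-1},s$ satisfy {\sf (i)}. They satisfy {\sf (ii)} at all points outside $S\cup S'$.
\end{Lemma}

\begin{proof}
Property {\sf (i)} is clear. The new function \eqref{eq:H} is $\widetilde H=H\cdot2tT/(t^2+T^2)$. We also have
\begin{equation}\label{eq:jac}
i_V\mathrm{vol}\wedge\ddd s=\frac1T\; i_{\widetilde V}(\mathrm{vol}\wedge\ddd t).
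\end{equation}

Let $p\ne O,O'$ and take a chart near $p$ as in {\sf (ii)}. In it $T=e\eta$, where $e$ is smooth and nowhere zero, and $\eta$ is either 1, or an analytic coordinate vanishing on $\{y=0\}$, or the reciprocal of an analytic coordinate vanishing on $\{y=\infty\}$. Replace $t$ by $\tilde t=t/e(p)$. Then $s=\tilde t/\eta$, and $\widetilde V$ is a positive multiple of the analytic field
\begin{equation}\label{eq:Va}
V_a+\frac{V_a\eta}{\eta}\,\tilde t\,\partial_{\tilde t}.
\end{equation}
Outside $S\cup S'$, one of the germs $s$, $1/s$ is analytic. So $\widetilde H$ is analytic and divisible by $H$ and by those of $\eta^{\pm1}$, $\tilde t^{\pm1}$ which vanish at our point. Together with \eqref{eq:jac}, written in these coordinates, this gives {\sf (ii)}.

Let $p=O$ and $t\ne0$. We use the standard coordinates, in which $\widetilde V$ is analytic. Up to a unit, $\widetilde H$ equals $yq\cdot qH$ if $t$ is finite, and $t^{-1}yq\cdot qH$ if $t=\infty$. Since $qH$ is a polynomial, $\widetilde H$ is analytic and divisible by $y$, $q$ and $qH$. Now {\sf (ii)} follows from the choice of $q$ and \eqref{eq:jac}. The case $p=O'$ is the mirror one.
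\end{proof}

\medskip\noindent{\it Step 2. A contraction towards $S$ and $S'$.}
Along $S$ the function $\widetilde H$ may have poles on the complex hypersurface $t^2+T^2=0$. We remove them by pulling everything back by a map which sends this hypersurface into $S$ and preserves $s$. The map will be the identity outside $\{|y|,|t|<1\}\cup\{|y|,|t|>1\}$. We describe it on the first set, where $T=y\varrho$, and use the mirror version on the second.

Near $O\in\mathbb T^{l+1}$ the functions $T^2+t^2$ and $\varrho$ are weighted homogeneous. Choose integers $a\ge2$ and $b$ such that $(T^2+t^2)^a$ and $\varrho^b$ have the same weight there. Then $b>2a$. Let $\chi$ be a smooth cut-off function supported in $\{|y|,|t|<1\}$ and equal to 1 near $S$. For $\varepsilon>0$ put
$$
g=1-\chi\,\frac{\varepsilon\varrho^b}{(T^2+t^2)^a+\varepsilon\varrho^b},\qquad
\psi(p,t)=(p',t'),
$$
where $p'$ is obtained from $p$ by replacing $y$ with $gy$, and $t'=t\,g\,\varrho(p')/\varrho(p)$.

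By construction $s\circ\psi=s$. The function $g$ vanishes only on $S$, and $\psi$ maps the complement of $S$ to itself. The map $\psi$ is smooth away from $O$. This needs checking only at points with $p=O$, $t\ne0$. There $1-g$ is divisible by $\varrho^b$ and $\varrho$ is a polynomial, so $\varrho(p')/\varrho(p)-1$ is a smooth multiple of $\varrho^{b-1}$. In particular, $\ddd\psi=\Id$ at these points. Near $O$, the map $\psi$ is rational and commutes with the flow of $\widetilde V$.

\begin{Lemma}\label{lem:pos}
For small $\varepsilon$, the map $\psi$ is a local diffeomorphism outside $S$. The coefficients of $\psi^*\widetilde V$ with respect to $y_0\partial_{y_0},\dots,y_l\partial_{y_l}$ are bounded below by a positive constant.
\end{Lemma}

\begin{proof}
On a dense set we may use the coordinates $(y_0,\dots,y_{l-1},s)$. In them, $\psi$ multiplies $y$ by $g$ and does nothing else, and $\widetilde V$ has no $s$-component. In these coordinates put
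$$
D=y\partial_y,\qquad V'=\sum_{j\le l-2}v_j(p')\,y_j\partial_{y_j}.
$$
The Jacobian of $\psi$ in the original coordinates is $g\,(t'/t)(1+D\log g)$, and
$$
\psi^*\widetilde V=V'+uD,\qquad u=\frac{v_{l-1}(p')-V'\log g}{1+D\log g}.
$$
Since $t=s\,y\varrho$, the coefficient of $t\partial_t$ in the original coordinates equals
\begin{equation}\label{eq:tcoef}
u\,(1+D\log\varrho)+V'\log\varrho .
\end{equation}
So we need positive lower bounds for $1+D\log g$, $u$ and \eqref{eq:tcoef}. The functions $y_j\partial_{y_j}\log\varrho$ are bounded, being homogeneous of weight zero near $O$.

Where $\chi=1$, the identity $T^2+t^2=y^2\varrho^2(1+s^2)$ gives, for fixed $s$,
\begin{equation}\label{eq:dg}
\ddd\log g=(1-g)\bigl(2a\,\ddd\log|y|-(b-2a)\,\ddd\log\varrho\bigr).
\end{equation}
Therefore
$$
u=\frac{v_{l-1}(p')+(1-g)(b-2a)\,V'\log\varrho}{1+(1-g)\bigl(2a-(b-2a)\,D\log\varrho\bigr)} .
$$
On $S\setminus\{O\}$ we have $D\log\varrho=0$ and $V'\log\varrho=V\log\varrho\ge0$. Since $0\le g\le1$, all three bounds hold in a neighbourhood $U$ of $S\setminus\{O\}$ which does not depend on $\varepsilon$. By homogeneity, we may take $U$ invariant under weighted dilations near $O$.

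Outside $U$, the function $\varrho^b/(T^2+t^2)^a$ is bounded on the support of $\chi$. Hence $1-g$ is $O(\varepsilon)$ uniformly, and by \eqref{eq:dg} so are $D\log g$ and $V'\log g$. As $\varepsilon\to0$, the coefficients of $\psi^*\widetilde V$ thus converge uniformly to those of $\widetilde V$, which are positive.
\end{proof}

Fix such an $\varepsilon$. We claim that the field $\psi^*\widetilde V$ and the functions $s_1\circ\psi,\dots,s_{l-1}\circ\psi,\ s$ are as required. Property {\sf (i)} holds because near $O$ the map $\psi$ is rational and $\psi^*\widetilde V=\widetilde V$. Outside $S\cup S'$, property {\sf (ii)} follows from Lemmas \ref{lem:pre} and \ref{lem:pos}, as $\psi$ preserves $\{t=0\}$ and $\{t=\infty\}$.

\medskip\noindent{\it Step 3. Points of $S\setminus\{O\}$.}
Near such a point take coordinates $(\eta,c,\tilde t)$ as in the proof of Lemma \ref{lem:pre}, where $(\eta,c)$ is a chart from {\sf (ii)} on $\mathbb T^l$. Since $T^2+t^2=e^2(\eta^2+\tilde t^2)$ and $\psi$ preserves $\tilde t/\eta$, we have
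$$
\psi(\eta,c,\tilde t)=\bigl(e_1(\eta^2+\tilde t^2)^a\,\eta,\ c',\ e_1(\eta^2+\tilde t^2)^a\,\tilde t\bigr).
$$
Here $e_1$ is smooth and positive, and $c'$ is smooth and equals $c$ on $S$. In the source we take the new smooth coordinates
$$
\eta_*=e_1^{1/(2a+1)}\eta,\qquad c_*=c',\qquad t_*=e_1^{1/(2a+1)}\tilde t .
$$
In them $\psi$ becomes polynomial:
$$
\psi(\eta_*,c_*,t_*)=(R^a\eta_*,\ c_*,\ R^at_*),\qquad R=\eta_*^2+t_*^2 .
$$

The field \eqref{eq:Va} has the form $f_0(\eta,c)(\eta\partial_\eta+\tilde t\partial_{\tilde t})+\sum f_i(\eta,c)\partial_{c_i}$ with analytic coefficients. Its pull-back
$$
\frac{f_0\circ\psi}{2a+1}\,(\eta_*\partial_{\eta_*}+t_*\partial_{t_*})+\sum(f_i\circ\psi)\,\partial_{c_{*i}}
$$
is analytic. In particular, $\psi^*\widetilde V$ extends smoothly across $S$. It is tangent to the hypersurfaces $y_j=0,\infty$, so its coefficients are smooth, and by Lemma \ref{lem:pos} they are positive.

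By the induction hypothesis, $H=\eta H_1$ with $H_1$ analytic. The new function \eqref{eq:H} is therefore
$$
(H\circ\psi)\,\frac{2\eta_*t_*}{R}=2\,\eta_*^2\,t_*\,R^{a-1}\,(H_1\circ\psi).
$$
It is analytic and divisible by $\eta_*$, $t_*$ and $R$, and its square is divisible by $H\circ\psi$. Finally, $s=t_*/\eta_*$, $1+s^2=R/\eta_*^2$, and the Jacobian of $\psi$ is $(2a+1)R^{2a}$. Together with \eqref{eq:jac}, this gives {\sf (ii)}. The points of $S'\setminus\{O'\}$ are treated in the mirror way, and Proposition \ref{prop:flow} is proved.

\section{Proof of the main theorem}\label{sect:5}

By Proposition \ref{prop:pull}, it is enough to prove Theorem \ref{thm:belyi}. We will realise $M$ as an immersed hypersurface in $\mathbb T^{n+1}$ transversal to the flow from Proposition \ref{prop:flow}. The hypersurface is a smoothed cubical approximation of $M$.

The open manifold $W=M\times\R$ is parallelisable. By Hirsch's theorem \cite{Hirsch}, it admits an immersion $(u_0,\dots,u_n):W\to\R^{n+1}$. We use the $u_j$ as local coordinates on $W$ and denote the projection $W\to\R$ by $r$.

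Cover the band $\{|r|\le1\}$ by finitely many open sets $U_\alpha$ such that $\pm\partial r/\partial u_{j_\alpha}>0$ near the closure of $U_\alpha$, for some index $j_\alpha$ and some sign. Multiply the immersion by a large constant. We may then assume that all coordinate cubes of side $4\pi$ centred in the band are embedded, that $r$ varies by less than $1/2$ on each of them, and that the inequality for $U_\alpha$ holds on those centred in $U_\alpha$.

The formulas $y_j=\tan u_j$ define a local diffeomorphism $W\to\mathbb T^{n+1}$. We pull back $V$ and $s_1,\dots,s_n$ from Proposition \ref{prop:flow} with $l=n$. For $\tau_j=\sin^2u_j$ we have
\begin{equation}\label{eq:tau}
V\tau_j=2v_j\,\tau_j(1-\tau_j).
\end{equation}

\begin{Lemma}\label{lem:trans}
There is a closed smooth hypersurface $X\subset W$ diffeomorphic to $M$ and transversal to $V$.
\end{Lemma}

\begin{proof}
Call a point $\mathsf p$ a \emph{node} if all its coordinates $u_j$ lie in $\frac\pi2\mathbb Z$. Let $\sigma(\mathsf p)$ be the closed cube centred at $\mathsf p$ which has side $\pi$ in the directions with $\tau_j(\mathsf p)=1$ and side $0$ in the other directions. Put $F(\mathsf p)=1$ if $r>0$ somewhere on $\sigma(\mathsf p)$, and $F(\mathsf p)=0$ otherwise.

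The nodes are the vertices of a decomposition into cubes of side $\pi/2$. On each of these, $(\tau_0,\dots,\tau_n)$ is a homeomorphism onto $[0,1]^{n+1}$. Extend $F$ to each cube as a function which is affine in each $\tau_j$ separately. The result is of class $C^1$, because $\ddd\tau_j=0$ on the faces $\tau_j=0,1$. Moreover, $F=0$ for $r=-1$ and $F=1$ for $r=1$.

Changing $\tau_j(\mathsf p)$ from 0 to 1 enlarges $\sigma(\mathsf p)$. So on each small cube $F$ is non-decreasing in each $\tau_j$. Suppose that $0<F<1$ at some point. Then $F$ is not constant on the open face containing this point, and hence $\partial F/\partial\tau_j>0$ at the point for some $j$ with $0<\tau_j<1$. By \eqref{eq:tau},
\begin{equation}\label{eq:VF}
VF\ge0,\qquad\mbox{and}\qquad VF>0\ \mbox{ whenever }\ 0<F<1 .
\end{equation}

Next, suppose that $\partial r/\partial u_j>0$ in some region, and move a node by $\pi/2$ in the positive $u_j$-direction. Then $\sigma(\mathsf p)$ is either enlarged or replaced by its face on which $u_j$ is largest. In both cases the maximum of $r$ over $\sigma(\mathsf p)$ does not decrease. Thus $\partial F/\partial u_j\ge0$ in this region. The case of the opposite sign is similar.

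Combining the fields $\pm\partial/\partial u_{j_\alpha}$ by a partition of unity, we get a smooth field $\Xi_0$ on the band with $\Xi_0r>0$ and $\Xi_0F\ge0$. For small $\delta>0$, the field $\Xi=\Xi_0+\delta V$ satisfies $\Xi r>0$. By \eqref{eq:VF}, it also satisfies $\Xi F>0$ whenever $0<F<1$.

Let $\widetilde F$ be a smooth function $C^1$-close to $F$ on the band, and let $X=\{\widetilde F=1/2\}$. Then $X$ is transversal to both $V$ and $\Xi$. Each trajectory of $\Xi$ runs from $r=-1$ to $r=1$ and meets $X$ exactly once. Hence $X$ is diffeomorphic to $M$.
\end{proof}

Since $V\ne0$ on $X$, no point of $X$ is mapped to $O$ or $O'$. So each point of $X$ has a chart as in {\sf (ii)} with $V_a\ne0$. The projection along the trajectories of $V$ identifies $X$, near this point, with an analytic hypersurface transversal to $V_a$, and it preserves the first integrals $s_j$. On this hypersurface the form $i_{V_a}\mathrm{vol}$ is nowhere zero. Therefore the restrictions of the $s_j$, together with their Jacobian, are admissible.

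Lemma \ref{lem:crit} now gives a Belyi map on $X\cong M$. This completes the proof of Theorems \ref{thm:belyi} and \ref{thm:main}.

\section{Appendix A: Proof of Theorem \ref{thm:blow}}

\begin{Lemma}\label{lem:cad}
Every non-zero polynomial $w$ on $\R^n$ has a non-zero multiple $\widetilde w$ such that there is a proper regular local diffeomorphism $\{\widetilde w\ne0\}\to\R^n$.
\end{Lemma}

\begin{proof}
We argue by induction, the case $n=0$ being trivial. It is enough to treat square-free $w$. After a linear change of coordinates, $w(b,t)$ is monic in $t$, where $b\in\R^{n-1}$. Let $\Delta(b)$ be its discriminant. By induction, there is a multiple $\widetilde\Delta$ of $\Delta$ and a proper regular local diffeomorphism $x':\{\widetilde\Delta\ne0\}\to\R^{n-1}$.

Let $a_i(b)$ be the roots of $w(b,\cdot)$. The sum of $|\operatorname{Im}a_i|^{-2}$ over the non-real roots is a continuous semialgebraic function on $\{\Delta\ne0\}$. By the \L ojasiewicz inequality \cite[Section 2.6]{BCR}, it is at most $K(b)-1$ for a function $K$ regular on this set. Put
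$$
x_n=K(b)\,t-\frac{\partial_tw}{w},\qquad\mbox{so that}\qquad \partial_tx_n=K+\sum_i\frac1{(t-a_i)^2}\ge1 .
$$
For fixed $b$, this function maps each component of $\{w(b,\cdot)\ne0\}$ diffeomorphically onto $\R$. The real roots are simple and depend continuously on $b$. Hence $(x',x_n)$ is the required map for $\widetilde w=\widetilde\Delta\,w$.
\end{proof}

By the Nash-Tognoli theorem \cite[Section 14.1]{BCR}, we may assume that $M$ is a non-singular real algebraic set. Let $f:M\to\R^n$ be a generic linear projection, and $w$ a non-zero polynomial vanishing on its critical values. Composing $f$ with the map from Lemma \ref{lem:cad}, we obtain a proper regular local diffeomorphism $\varphi:U\to\R^n$, where $U=\{\widetilde w\circ f\ne0\}$. It extends continuously by $\infty$ to $M\setminus U$.

By Hironaka's theorem \cite{Hironaka}, there is a sequence of blow-ups with smooth centres lying over $M\setminus U$ after which the following holds. The map $\varphi$ is regular as a map to $S^n$, and near each real point both its Jacobian and $h\circ\varphi$ are monomials times units in one system of local coordinates. The Jacobian vanishes only over $M\setminus U$, where $h\circ\varphi=0$. So it divides a power of $h\circ\varphi$. Thus $\varphi$ is a Belyi map on the blow-up, and Proposition \ref{prop:pull} applies.

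\section{Appendix B: Kummer construction and proof of Theorem \ref{thm:K3}}

Let $\Sigma_1,\Sigma_2$ be closed Riemann surfaces of positive genus with involutions $\iota_k$ such that $\Sigma_k/\iota_k=S^2$. Choose invariant analytic area forms $\omega_k$. Choose also anti-invariant analytic functions $\xi$ on $\Sigma_1$ and $\eta$ on $\Sigma_2$ whose differentials are non-zero at the fixed points. On $\Sigma_1\times\Sigma_2$ consider the integrable structure
$$
\omega=\omega_1+\omega_2,\qquad L=\xi^2\,\Id_{T\Sigma_1}\oplus(-\eta^2)\,\Id_{T\Sigma_2}.
$$
It descends to the regular part of the quotient by $\iota=(\iota_1,\iota_2)$.

Near a fixed point of $\iota$ there are anti-invariant analytic coordinates $(\xi,p,\eta,q)$ with $\omega=\ddd\xi\wedge\ddd p+\ddd\eta\wedge\ddd q$. Put $z=\xi+\mathrm i\eta$ and $w=p-\mathrm iq$. Then $\omega=\operatorname{Re}(\ddd z\wedge\ddd w)$. The operator $B=2L-\operatorname{Re}(z^2)\,\Id$ is given by
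$$
B^*\ddd z=|z|^2\,\ddd\bar z,\qquad B^*\ddd w=|z|^2\,\ddd\bar w .
$$

Replace the singular point by the minimal resolution of $\C^2(z,w)/\pm1$. The form $\omega$ extends to it as a symplectic form, and $z^2$ extends as a holomorphic function. The resolution is covered by the charts $(Z,u)=(z^2,w/z)$ and $(U,v)=(w^2,z/w)$. A direct computation gives
$$
\begin{aligned}
B^*\ddd Z&=Z\,\ddd\bar Z, & B^*\ddd u&=\bar Z\,\ddd\bar u+\tfrac12(\bar u-u)\,\ddd\bar Z,\\
B^*\ddd U&=|v|^2\,U\,\ddd\bar U, & B^*\ddd v&=|v|^2\bigl(\bar U\,\ddd\bar v+\tfrac12(\bar v-v)\,\ddd\bar U\bigr).
\end{aligned}
$$
Hence $L$ extends analytically to the resolution. We obtain a closed symplectic 4-manifold with an analytic integrable Poisson-Nijenhuis structure.

The coordinates $(z,w)$ are positively oriented and anti-invariant. They are therefore isotopic, through anti-invariant coordinates, to holomorphic coordinates on $\Sigma_1\times\Sigma_2$. So our manifold is diffeomorphic to the minimal resolution of the complex surface $(\Sigma_1\times\Sigma_2)/\iota$, a double cover of $\C P^1\times\C P^1$ branched along fibres of the two rulings. It is the K3 surface if both genera equal one. It is a simply connected surface of general type if both genera are at least two. Theorem \ref{thm:K3} is proved.

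\end{document}
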